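\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbY}{\mathbb{Y}}
\newcommand{\rmR}{\mathrm{R}}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Waring decompositions of special binomials via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the theorem of Chiantini, Gesmundo and Marziali on the Waring rank and the minimal decompositions of $x^ky^kz^k+\lambda\ell^{3k}$. The proof compares two bounds on a single value of the Hilbert function of a decomposition of the monomial. It applies without change to $(x_0\cdots x_n)^k+\lambda\ell^{(n+1)k}$ whenever $(n-1)k\geq 2$.
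\end{abstract}

\maketitle

\section{Introduction}

A \emph{Waring decomposition} of a complex form $f$ of degree $d$ is a finite set of points $\{[\ell_1],\dots,[\ell_r]\}$ in the projective space of linear forms such that $f$ lies in the span of $\ell_1^d,\dots,\ell_r^d$. The least possible length $r$ is the \emph{Waring rank} $\rmR(f)$, and decompositions of this length are called \emph{minimal}. A decomposition is \emph{irredundant} if it contains no smaller one.

While the rank of a generic form is known \cite{AH95}, explicit forms are usually treated one family at a time. The rank of $(x_0\cdots x_n)^k$ was found in \cite{RS11}, and that of an arbitrary monomial in \cite{CCG12}. The minimal decompositions of monomials are classified in \cite{BBT13}, and the points occurring in them are described in \cite{CCO17}. Further families include binary binomials \cite{BM21} and many forms whose apolar ideal is a complete intersection \cite{BCMS26,BS26}.

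This note concerns the forms obtained by adding one power of a linear form to a monomial with equal exponents. Throughout, $n$ and $k$ are positive integers and
\[
g=(x_0\cdots x_n)^k,\qquad d=(n+1)k,\qquad N=(k+1)^n .
\]

\begin{theorem}\label{thm: main}
Assume $(n-1)k\geq 2$. Let $\ell=a_0x_0+\dots+a_nx_n$ be a nonzero linear form, let $\lambda\neq 0$, and set $f=g+\lambda\ell^d$.
\begin{itemize}
\item If $a_0\cdots a_n\neq 0$, then $\rmR(f)=N-1$ when $\lambda$ equals
\[
\lambda_0=-\frac{(k!)^{n+1}}{N\, d!\,(a_0\cdots a_n)^k},
\]
and $\rmR(f)=N$ otherwise. In both cases the minimal decomposition of $f$ is unique.
\item If $a_0\cdots a_n=0$, then $\rmR(f)=N+1$.
\end{itemize}
\end{theorem}

For $n=2$ the hypothesis reads $k\geq 2$, and Theorem~\ref{thm: main} is the main result of Chiantini, Gesmundo and Marziali \cite[Theorem 1.1]{CGM25}. For arbitrary $n$, they obtain the ranks in the first part, and uniqueness when $\lambda=\lambda_0$ \cite[Proposition 3.1]{CGM25}. To our knowledge, the other assertions are new for $n\geq 3$.

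Following \cite{CGM25}, we deduce the theorem from a statement on decompositions of $g$ with one point more than necessary. It is convenient to keep track of coefficients. An \emph{expression} of a form $f$, of \emph{length} $r$, is an identity $f=c_1\ell_1^d+\dots+c_r\ell_r^d$ in which all the $c_i$ are nonzero and the points $[\ell_i]$ are distinct. These points form its \emph{support}, and expressions with the same summands are identified. Every irredundant decomposition, hence every minimal one, is the support of an expression.

Each $\ell=a_0x_0+\dots+a_nx_n$ with $a_0\cdots a_n\neq0$ gives an expression of $g$ of length $N$, see \cite[Section 2]{BBT13} or Proposition~\ref{prop: monomial} below:
\begin{equation}\label{eqn: roots}
g=c_\ell\sum_{\zeta}\zeta_1\cdots\zeta_n\,(a_0x_0+\zeta_1a_1x_1+\dots+\zeta_na_nx_n)^d,
\qquad c_\ell=\frac{(k!)^{n+1}}{N\, d!\,(a_0\cdots a_n)^k}.
\end{equation}
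Here $\zeta=(\zeta_1,\dots,\zeta_n)$ ranges over the $n$-tuples of $(k+1)$-th roots of unity.

\begin{theorem}\label{thm: overcomplete}
Assume $(n-1)k\geq 2$. Consider an expression of $g$ of length at most $N+1$, and let $[\ell]=[a_0x_0+\dots+a_nx_n]$ be any point of its support. Then $a_0\cdots a_n\neq0$ and the expression is \eqref{eqn: roots}. In particular, no decomposition of $g$ of length $N+1$ is irredundant.
\end{theorem}

For $n=2$, the last assertion is \cite[Theorem 1.2]{CGM25}. The proof given there studies the union of two decompositions, using the theorem of Davis and Bigatti--Geramita--Migliore on maximal growth and the Cayley--Bacharach property. Two liaisons then give the shape of a Hilbert--Burch matrix, whose entries are analyzed case by case.

We work with a single expression of $g$, of length $r$, and use only linear algebra. Raise the coordinates of the points $[\ell_i]$ to the power $k+1$, and let $s$ be the dimension of the projective span of the resulting points. We show that
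\[
N-1+s\ \leq\ \dim\langle \ell_1^{nk-1},\dots,\ell_r^{nk-1}\rangle\ \leq\ r-1-s .
\]
Thus $r\leq N+1$ forces $s=0$, and the points differ only by roots of unity. Both bounds come from known ideas. The lower one refines the colon ideal argument of \cite{CCG12}, read one degree at a time. The upper one amounts to Sylvester's rank inequality for a factorization of a catalecticant map; see \cite{WS22,HJK26} for other uses of that inequality in tensor decomposition. Our contribution is the observation that the same number $s$ enters both bounds. All the facts we need are proved below; in particular, we assume neither the rank of $g$ nor the classification of its minimal decompositions.

\section{Preliminaries}

Let $V$ be the complex vector space with basis $x_0,\dots,x_n$, and let $S^tV$ be the space of forms of degree $t$ in these variables. Let $X_0,\dots,X_n$ be the dual basis, so that $R=\bbC[X_0,\dots,X_n]$ is the homogeneous coordinate ring of $\bbP V$. The material in this section is standard.

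\subsection{Apolarity theory}
The ring $R$ acts on forms by $X_i\circ f=\partial f/\partial x_i$, and the \emph{apolar ideal} of $f$ is $\Ann(f)=\{F\in R: F\circ f=0\}$. For $F\in R_t$, $\ell\in V$ and $e\geq t$, differentiation gives
\begin{equation}\label{eqn: derivative}
F\circ\ell^e=\frac{e!}{(e-t)!}\,F(\ell)\,\ell^{e-t}.
\end{equation}
Hence the ideal of any decomposition $\bbY$ of $f$ satisfies $I(\bbY)\subseteq\Ann(f)$. This is the easy half of the Apolarity Lemma \cite[Lemma 1.15]{IK99}.

\begin{proposition}\label{prop: monomial}
We have $\Ann(g)=(X_0^{k+1},\dots,X_n^{k+1})$, and \eqref{eqn: roots} holds whenever $a_0\cdots a_n\neq0$.
\end{proposition}

\begin{proof}
The monomials dividing $(X_0\cdots X_n)^k$ send $g$ to nonzero multiples of distinct monomials, and all other monomials annihilate $g$. This proves the first claim.

In the sum over $\zeta$ in \eqref{eqn: roots}, a monomial $x_0^{e_0}\cdots x_n^{e_n}$ of degree $d$ cancels unless $e_1,\dots,e_n\equiv k \pmod{k+1}$. In that case $e_0\equiv d-nk=k$ as well. So every $e_i$ is at least $k$, and therefore equal to $k$. Only $g$ survives, and its coefficient in the sum is $N\,d!\,(a_0\cdots a_n)^k/(k!)^{n+1}=1/c_\ell$.
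\end{proof}

\subsection{Hilbert functions of sets of points}
Let $\bbY=\{[\ell_1],\dots,[\ell_r]\}\subseteq\bbP V$. Its \emph{Hilbert function} is $h_\bbY(t)=\dim (R/I(\bbY))_t$, with first difference $Dh_\bbY(t)=h_\bbY(t)-h_\bbY(t-1)$.

\begin{lemma}\label{lem: hilbert}
For every $t\geq0$ the following hold.
\begin{enumerate}
\item[(i)] $h_\bbY(t)=\dim\langle\ell_1^t,\dots,\ell_r^t\rangle$.
\item[(ii)] If $L\in R_1$ vanishes at no point of $\bbY$, then $Dh_\bbY(t)=\dim\bigl(R/(I(\bbY)+(L))\bigr)_t$.
\item[(iii)] If $\bbY'\subseteq\bbY$, then $Dh_{\bbY'}(t)\leq Dh_\bbY(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eqn: derivative}, $I(\bbY)_t$ is the annihilator of $\langle\ell_1^t,\dots,\ell_r^t\rangle$ under the perfect pairing $R_t\times S^tV\to\bbC$, which gives (i). Part (ii) holds because multiplication by $L$ is injective on $R/I(\bbY)$. For (iii), apply (ii) to both sets with the same general $L$, and use $I(\bbY)\subseteq I(\bbY')$.
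\end{proof}

\section{First cases}

This section is only illustrative. The hypothesis $(n-1)k\geq2$ excludes exactly binary forms and ternary cubics. It cannot be dropped: in these cases $\rmR(g+x_0^d)=N$ by \cite[Section 3]{CGM25}.

The first ternary case covered is $g=(x_0x_1x_2)^2$, with $N=9$, and it already shows the mechanism. Suppose $g=\sum c_i\ell_i^6$ is an expression of length $10$, with support $\bbY$. The space $I(\bbY)_3$ is contained in $W=\langle X_0^3,X_1^3,X_2^3\rangle$; let $q$ be its dimension. Since $\dim R_3=10$, the ten cubes $\ell_i^3$ span a space of dimension $10-q$, so they satisfy exactly $q$ independent linear relations. Applying the operators of $W$ to the expression produces $3-q$ independent relations. Hence $q\geq2$. But two independent cubics of $W$ have at most nine common zeros, a contradiction.

\section{Forms of higher degree}\label{sec: main proof}

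We first bound the length of an expression of $g$, and then deduce Theorems~\ref{thm: overcomplete} and~\ref{thm: main}, for all $n$ and $k$ with $(n-1)k\geq 2$.

Let $b(t)$ be the number of monomials of degree $t$ dividing $(X_1\cdots X_n)^k$. There are $N$ divisors in total. One has degree $nk$, and the other $N-1$ have smaller degree. The next lemma is the argument of \cite{CCG12}.

\begin{lemma}\label{lem: lower}
If $\bbY$ is a decomposition of $g$, then $Dh_\bbY(t)\geq b(t)$ for every $t\geq0$.
\end{lemma}

\begin{proof}
Let $\bbY'$ be the set of points of $\bbY$ at which $X_0$ does not vanish. If $F\in I(\bbY')$, then $X_0F\in I(\bbY)\subseteq(X_0^{k+1},\dots,X_n^{k+1})$, so $F\in(X_0^k,X_1^{k+1},\dots,X_n^{k+1})$. As $k\geq1$, we get
\[
I(\bbY')+(X_0)\subseteq(X_0,X_1^{k+1},\dots,X_n^{k+1}).
\]
The ideal on the right has codimension $b(t)$ in degree $t$. By parts (iii) and (ii) of Lemma~\ref{lem: hilbert}, $Dh_\bbY(t)\geq Dh_{\bbY'}(t)\geq b(t)$.
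\end{proof}

Consider the map
\[
\pi:\bbP V\to\bbP^n,\qquad [a_0x_0+\dots+a_nx_n]\mapsto[a_0^{k+1}:\dots:a_n^{k+1}].
\]

\begin{proposition}\label{prop: bound}
Assume $(n-1)k\geq2$. Let $g=c_1\ell_1^d+\dots+c_r\ell_r^d$ be an expression with support $\bbY$, and let $s$ be the dimension of the projective span of $\pi(\bbY)$. Then
\[
r\geq N+2s.
\]
\end{proposition}

\begin{proof}
Let $W=\Ann(g)_{k+1}=\langle X_0^{k+1},\dots,X_n^{k+1}\rangle$. Since $I(\bbY)\subseteq\Ann(g)$, we have $I(\bbY)_k=0$ and $I(\bbY)_{k+1}\subseteq W$. The elements of $W$ vanishing on $\bbY$ correspond to the linear forms vanishing on $\pi(\bbY)$, so
\[
\dim I(\bbY)_{k+1}=n-s.
\]

\emph{Lower bound for $h_\bbY(nk-1)$.} The difference $\dim R_{k+1}-\dim R_k$ counts the monomials of degree $k+1$ in $X_1,\dots,X_n$. All of them divide $(X_1\cdots X_n)^k$, except for the $n$ pure powers. Therefore
\[
Dh_\bbY(k+1)=\dim R_{k+1}-(n-s)-\dim R_k=b(k+1)+s.
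\]
The hypothesis says precisely that $k+1\leq nk-1$. Using Lemma~\ref{lem: lower} in the other degrees, we obtain
\begin{equation}\label{eqn: lower}
h_\bbY(nk-1)=\sum_{t=0}^{nk-1}Dh_\bbY(t)\ \geq\ s+\sum_{t=0}^{nk-1}b(t)=N-1+s.
\end{equation}

\emph{Upper bound for $h_\bbY(nk-1)$.} Apply $F\in W$ to the expression. Since $F\circ g=0$ and $d-(k+1)=nk-1$, formula \eqref{eqn: derivative} gives the linear relation
\[
c_1F(\ell_1)\,\ell_1^{nk-1}+\dots+c_rF(\ell_r)\,\ell_r^{nk-1}=0.
\]
The $c_i$ are nonzero, so the map $W\to\bbC^r$, $F\mapsto(c_iF(\ell_i))_i$, has kernel $I(\bbY)_{k+1}$. These relations thus form a space of dimension $(n+1)-(n-s)=s+1$. By Lemma~\ref{lem: hilbert}(i),
\begin{equation}\label{eqn: upper}
h_\bbY(nk-1)\leq r-1-s.
\end{equation}
Comparing \eqref{eqn: lower} and \eqref{eqn: upper} gives $r\geq N+2s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: overcomplete}]
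Let $\bbY$ be the support and $r\leq N+1$ the length. Proposition~\ref{prop: bound} gives $s=0$ and $r\geq N$. So $\bbY$ lies in the fiber of $\pi$ through $[\ell]$. This fiber is obtained by multiplying the coefficients $a_i$ by $(k+1)$-th roots of unity, and it has $(k+1)^{j-1}$ points, where $j$ is the number of nonzero $a_i$. Since $r\geq(k+1)^n$, all the $a_i$ are nonzero and $\bbY$ is the whole fiber, which is the support of \eqref{eqn: roots}.

Finally, Lemma~\ref{lem: lower} gives $h_\bbY(d)\geq\sum_{t=0}^d b(t)=N$. By Lemma~\ref{lem: hilbert}(i), the $d$-th powers of the $N$ points of $\bbY$ are linearly independent, so \eqref{eqn: roots} is the only expression of $g$ with this support.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Suppose we are given an expression of $f$ of length $r\leq N$. Subtract $\lambda\ell^d$ and collect the multiples of $\ell^d$. The result is an expression of $g$ of length at most $N+1$, hence of length exactly $N$ by Theorem~\ref{thm: overcomplete}. The multiples of $\ell^d$ cannot have cancelled, for the length would then be $r-1<N$. So $[\ell]$ belongs to the support. By Theorem~\ref{thm: overcomplete} again, $a_0\cdots a_n\neq0$ and this expression of $g$ is \eqref{eqn: roots}. The given expression of $f$ is therefore
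\begin{equation}\label{eqn: f}
f=(c_\ell+\lambda)\,\ell^d+c_\ell\sum_{\zeta\neq(1,\dots,1)}\zeta_1\cdots\zeta_n\,(a_0x_0+\zeta_1a_1x_1+\dots+\zeta_na_nx_n)^d,
\end{equation}
where the first summand is omitted if it vanishes.

If $a_0\cdots a_n=0$, this shows that $f$ has no expression of length at most $N$. Since $\rmR(f)\leq\rmR(g)+1\leq N+1$ by Proposition~\ref{prop: monomial}, we conclude that $\rmR(f)=N+1$.

If $a_0\cdots a_n\neq0$, then \eqref{eqn: f} holds by Proposition~\ref{prop: monomial}, and we have shown that it is the only expression of $f$ of length at most $N$. Its support is thus the unique minimal decomposition of $f$. Its length is $N-1$ if $\lambda=-c_\ell=\lambda_0$, and $N$ otherwise.
\end{proof}

\end{document}
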